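# A $k^4 n^{1+o(1)}$-Edge Connectivity Preserver for Directed Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

A $k$-connectivity preserver of a directed graph $G$ is a spanning subgraph in which, for every $j\le k$, two vertices are joined by $j$ edge-disjoint paths in both directions whenever they are in $G$. The undirected analogue has $O(kn)$ edges, where $n$ is the number of vertices. For directed graphs the best known bounds are $O(k4^k n\log n)$ and $O(k^{1/2}n^{3/2})$, and it has been open whether the size can be polynomial in $k$ and close to linear in $n$ at the same time. We show that every inclusion-minimal preserver has at most $k^4 n\cdot 2^{O(\sqrt{\log n})}$ edges. A preserver of this size is therefore found by deleting edges greedily. We also prove a bound of $k^6 n\cdot 2^{O(\sqrt{\log n})}$ for the version with vertex-disjoint paths. The proofs combine the terminal sampling of Chuzhoy and Khanna with a dimension count.

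## 1 Introduction

Let $G=(V,E)$ be a directed graph on $n$ vertices, and let $\lambda_G(s,t)$ be the maximum number of edge-disjoint paths from $s$ to $t$. A spanning subgraph $H$ is a *$k$-connectivity preserver* of $G$ if, for all distinct $s,t$,
$$\min\{k,\lambda_H(s,t),\lambda_H(t,s)\}=\min\{k,\lambda_G(s,t),\lambda_G(t,s)\}.$$
Equivalently, $G$ and $H$ have the same $j$-edge-connected components for every $j\le k$. In the *vertex version* the paths must be internally vertex-disjoint. The problem is to determine how many edges a preserver needs. It is essential to ask for both directions: a complete bipartite graph oriented from left to right needs all its edges to preserve even one-way reachability.

For undirected graphs, Nagamochi and Ibaraki [11] showed that $kn$ edges suffice. The bound $\Theta(kn)$ also holds for directed graphs that are $k$-edge-connected, by Edmonds' branching theorem [7]. Lovász [10] showed that $kn$ edges preserve the connectivity, up to $k$, from one source to all other vertices. The difficulty in a general directed graph is that there may be many components, and the paths that hold one component together may run through the others. For $k=2$, linear-size preservers were given by Georgiadis et al. [8]. For general $k$, Chakraborty and Choudhary [3] obtained $\tilde O(k2^kn^{2-1/(k-1)})$ edges. The best bounds we know of are due to Hoppenworth, Saranurak and Wang [9], who gave one construction with $O(k4^kn\log n)$ edges and another with $O(k^{1/2}n^{3/2})$ edges. The known lower bound is $\Omega(kn)$. Already for $k=\log n$, this leaves a gap of about $\sqrt n$.

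A closely related object is a *fault-tolerant* preserver, which must retain the strongly connected components after any $k$ edges fail. The bounds above that are exponential in $k$ are derived from such preservers. These can require $\Omega(2^kn)$ edges [2, 9], so that route cannot give a polynomial dependence on $k$.

**Our results:** Call a preserver *minimal* if no edge can be removed from it.

**Theorem 1** *Every minimal $k$-connectivity preserver of an $n$-vertex directed graph has at most $k^4n\cdot 2^{O(\sqrt{\log n})}$ edges. Such a preserver can be computed deterministically in polynomial time.*

**Theorem 2** *The same holds for the vertex version, with the bound $k^6n\cdot 2^{O(\sqrt{\log n})}$.*

Thus preservers have $n^{1+o(1)}$ edges for every $k=n^{o(1)}$. Theorem 1 improves both bounds of [9] when $\omega(\sqrt{\log n})\le k\le n^{1/7-\epsilon}$, for any fixed $\epsilon>0$. It does not reach $\tilde O(kn)$, which remains open.

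Our starting point is an idea of Chuzhoy and Khanna [5] from survivable network design. They sample a set of terminals that misses a given small separator, and treat the sampled terminals as indestructible. This turns a constraint on one pair into part of a much more tractable problem. We sample terminals that miss the small *side* of a cut, and treat them as a single sink or source. The cut then either belongs to a single-sink or single-source problem, or its pair is trapped in a set with few terminals, on which we recurse.

The sets on which we recurse overlap, so the recursion cannot be charged to their vertices. We charge it to the dimensions of certain linear spaces, which do add up. For this we use the algebraic representation of connectivity of Cheung, Lau and Leung [4], in the low-rank form of Akmal and Jin [1]. The dimension we track is the size of a minimal realization, in the sense of Schützenberger [12]. Splitting along small balanced cuts until the terminals are unbreakable is standard, and a hierarchy of this kind appears in [9]. The proof of Lemma 7 follows Clarkson's sampling argument [6].

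**Organization:** Section 2 proves Theorem 1. Section 3 derives Theorem 2 from it, using the reduction of [5].

## 2 The Preserver for Edge-Connectivity

The algorithm scans the edges once, and deletes an edge whenever the remaining graph is still a preserver. Each test consists of maximum flow computations. An edge that cannot be deleted at its turn cannot be deleted later, so the output is minimal. The rest of this section bounds its size.

Parallel edges are allowed, and logarithms are to base 2. Let $d(X)$ be the number of edges leaving $X\subseteq V$. For disjoint $P,Q\subseteq V$, let $\lambda(P,Q)=\min\{d(X):P\subseteq X\subseteq V\setminus Q\}$. A set attaining this minimum is a *minimum $P$–$Q$ cut*. Since $d$ is submodular, one minimum $P$–$Q$ cut is contained in all the others, and we call it the *smallest* one. We write $A+v$ for $A\cup\{v\}$.

Vertices $s,t$ are *$k$-equivalent* if $s=t$ or $\lambda(s,t),\lambda(t,s)\ge k$. This is an equivalence relation, because $\lambda(a,c)\ge\min\{\lambda(a,b),\lambda(b,c)\}$.

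**Definition 2.1** *An edge $e$ is* $k$-critical *iff there are $k$-equivalent vertices $s_e,t_e$ and a set $S_e$ such that $s_e\in S_e$, $t_e\notin S_e$, $d(S_e)=k$, and $e$ leaves $S_e$.*

Every edge of a minimal preserver is $j$-critical in the preserver for some $j\le k$. It therefore suffices to bound the number of $k$-critical edges in an arbitrary directed graph. We fix such a graph $G$, the number $k$, and a triple $(s_e,t_e,S_e)$ for every $k$-critical edge.

**The linear model.** Give every vertex $k$ coordinates, $kn$ in all. For $X\subseteq V$, let $R(X)$ and $C(X)$ be the spaces of real row vectors and column vectors supported on the coordinates of $X$. For every edge $f=(u,v)$, choose $a_f\in C(\{u\})$ and $b_f\in R(\{v\})$ whose $k$ entries are positive. We take all these entries algebraically independent, and so small that every row sum of $M=\sum_f a_fb_f$ is less than 1. Let $N=(I-M)^{-1}$.

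For $\delta\in\mathbb R^E$, let $M_\delta=\sum_f\delta_fa_fb_f$. Let $L_0$ be the space of all $\delta$ for which every row sum of $M_\delta$ is zero. Its codimension is at most $kn$. We call $\delta\in L_0$ *admissible* if $\delta_f\ge-1$ for all $f$. In that case $M+M_\delta$ is non-negative with row sums less than 1, so every principal submatrix of $I-M-M_\delta$ is invertible.

For a row $\alpha$, a column $\beta$ and an admissible $\delta$, define
$$\langle\alpha,\beta\rangle=\alpha N\beta,\qquad \langle\alpha,\beta\rangle_\delta=\alpha(I-M-M_\delta)^{-1}\beta .$$
With $D_\delta=NM_\delta$ and $D^*_\delta=M_\delta N$, we have
$$\langle\alpha,\beta\rangle_\delta=\langle\alpha(I-D_\delta)^{-1},\beta\rangle,\qquad \langle\alpha D_\delta,\beta\rangle=\langle\alpha,D^*_\delta\beta\rangle. \tag{1}$$
The second identity holds for every $\delta\in\mathbb R^E$.

Orthogonality, written $\perp$, always refers to $\langle\cdot,\cdot\rangle$. For a space $\mathcal A$ of rows and a space $\mathcal B$ of columns, $\mathrm{rk}(\mathcal A,\mathcal B)$ and $\mathrm{rk}_\delta(\mathcal A,\mathcal B)$ denote the ranks of the two forms on $\mathcal A\times\mathcal B$. We write $\mathrm{def}_\delta=\mathrm{rk}-\mathrm{rk}_\delta$.

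**Lemma 1**

*(a) For disjoint $P,Q$, we have $\mathrm{rk}(R(P),C(Q))\ge\min\{k,\lambda(P,Q)\}$.*

*(b) For admissible $\delta$, $\mathrm{rk}_\delta(R(X),C(V\setminus X))$ is at most the number of edges $f$ leaving $X$ with $\delta_f\ne-1$.*

*(c) Let $X$ be a minimum $P$–$Q$ cut with $d(X)\le k$. If $\alpha\in R(X)$ and $\alpha\perp C(Q)$, then $\alpha\perp C(V\setminus X)$, and $\alpha D_\delta\in R(X)$ for every $\delta$.*

*Proof.* (a) Take $j=\min\{k,\lambda(P,Q)\}$ edge-disjoint simple paths from $P$ to $Q$. For an edge $f$ on the $i$-th path, substitute the $i$-th unit vectors for $a_f$ and $b_f$. Substitute zero on all other edges. The $j\times j$ submatrix of $N$ indexed by the ends of the paths, each with its own coordinate, becomes the identity. Its determinant is thus a non-zero rational function of the entries, and it does not vanish at our algebraically independent values.

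(b) Let $\alpha\in R(X)$ and $y=\alpha(I-M-M_\delta)^{-1}$. Suppose that $ya_f=0$ for every edge $f$ leaving $X$ with $\delta_f\neq-1$. Restrict the equation $y(I-M-M_\delta)=\alpha$ to the coordinates outside $X$. It says that the part of $y$ outside $X$, multiplied by an invertible principal submatrix, is zero. So $y$ is supported on $X$. We imposed one linear condition on $\alpha$ per edge, which proves (b).

(c) The rows $\alpha\in R(X)$ with $\alpha Na_f=0$ for all edges $f$ leaving $X$ form a subspace of codimension at most $d(X)$. By the proof of (b) with $\delta=0$, they are orthogonal to $C(Q)$. By (a), the rows orthogonal to $C(Q)$ have codimension at least $d(X)$ in $R(X)$. So the two subspaces coincide. For $\alpha$ in this subspace, $y=\alpha N$ is supported on $X$. Moreover, only edges with both ends in $X$ contribute to $\alpha D_\delta=\sum_f\delta_f(ya_f)b_f$. ∎

Reversing all edges and transposing all matrices exchanges rows with columns and $D_\delta$ with $D_\delta^*$. Lemma 1 uses the row sums only through the invertibility of principal submatrices, which transposition preserves. Hence every statement below has a valid *mirror image*.

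**Definition 2.2** *A subspace $L\subseteq L_0$* settles *a $k$-critical edge $e$ iff there are $P\subseteq S_e$ and $Q\subseteq V\setminus S_e$ with $\lambda(P,Q)\ge k$, such that $\mathrm{def}_\delta(R(P),C(Q))=0$ for all admissible $\delta\in L$.*

We show below that a random subspace of small codimension settles many edges. We first show that this is enough.

**Theorem 3** *The number of edges that $L$ settles is at most the codimension of $L$ in $\mathbb R^E$.*

*Proof.* Otherwise $L$ contains a non-zero $\delta$ supported on settled edges. Scale it, changing its sign if necessary, so that its least entry is $-1$, attained at an edge $e$. Then $\delta$ is admissible. Let $P,Q$ be the sets for $e$ from Definition 2.2. By Lemma 1(a), $\mathrm{rk}_\delta(R(P),C(Q))=\mathrm{rk}(R(P),C(Q))\ge k$. But Lemma 1(b), applied to $S_e$, bounds this rank by $k-1$. ∎

Let $q=64k\cdot2^{\sqrt{\log n}}$.

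**Theorem 4** *There is a random subspace $L\subseteq L_0$ that always has codimension $O(k^2qn\log n)$ in $\mathbb R^E$, and that settles each $k$-critical edge with probability at least $4^{-\sqrt{\log n}}$.*

We construct this subspace recursively, and prove the theorem after Lemma 7.

**Instances.** An *instance* consists of:

- disjoint sets $T,A,B\subseteq V$, called the terminals, the sources and the sinks;
- subspaces $\Sigma\subseteq R(A)$, $\Theta\subseteq C(B)$ and $L\subseteq L_0$;
- a set $F$ of $k$-critical edges.

For $P,Q\subseteq V$, write
$$R^\circ(P)=\{\alpha\in R(P):\alpha\perp\Theta\},\qquad C^\circ(Q)=\{\beta\in C(Q):\Sigma\perp\beta\}.$$
The *$L$-closure* of a set of rows is the smallest subspace that contains it and is invariant under $D_\delta$ for all $\delta\in L$. For columns we use $D^*_\delta$. By (1), an invariant space that is orthogonal to a set of vectors is also orthogonal to its closure.

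Let $\mathcal U$ be the $L$-closure of $R^\circ(A\cup T)$, and let $\mathcal Z$ be the $L$-closure of $C^\circ(B\cup T)$. The *weight* of the instance is $w=\mathrm{rk}(\mathcal U,\mathcal Z)$. Every instance will satisfy four invariants.

- **(I1)** $\Sigma=R^\circ(A)$ and $\Theta=C^\circ(B)$.
- **(I2)** $\mathcal U\perp\Theta$ and $\Sigma\perp\mathcal Z$.
- **(I3)** If $A\subseteq P\subseteq A\cup T$, $B\subseteq Q\subseteq B\cup T$, and $\delta\in L$ is admissible, then $\mathrm{def}_\delta(R(P),C(Q))=\mathrm{def}_\delta(R^\circ(P),C^\circ(Q))$.
- **(I4)** Every $e\in F$ has $s_e,t_e\in T$ and $A\subseteq S_e\subseteq V\setminus B$.

The root instance has $T=V$, $A=B=\emptyset$, $\Sigma=\Theta=0$ and $L=L_0$, and $F$ contains all $k$-critical edges. It satisfies the invariants, and its weight is at most $kn$.

To *freeze* a subspace $\Theta'\subseteq\mathcal Z$ is to restrict $L$ to those $\delta$ for which $\mathcal UD_\delta\perp\Theta'$. To freeze $\Sigma'\subseteq\mathcal U$ is to restrict $L$ to those $\delta$ for which $\Sigma'D_\delta\perp\mathcal Z$. While an instance is being processed, $\mathcal U$, $\mathcal Z$ and $w$ keep their initial meanings. We state the next lemma for columns.

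**Lemma 2** *Freezing $\Theta'$ imposes at most $w\cdot(\dim\Theta'-\dim(\Theta'\cap\Theta))$ linear conditions on $L$. For every remaining admissible $\delta$, the forms $\langle\cdot,\cdot\rangle_\delta$ and $\langle\cdot,\cdot\rangle$ agree on $\mathcal U\times\Theta'$. In particular, if $\Theta'=C^\circ(Q)$ with $B\subseteq Q\subseteq B\cup T$, then $\mathrm{def}_\delta(R(P),C(Q))=0$ whenever $A\subseteq P\subseteq A\cup T$.*

*Proof.* Fix $\beta\in\Theta'$. The functional $\alpha\mapsto\langle\alpha D_\delta,\beta\rangle=\langle\alpha,D^*_\delta\beta\rangle$ on $\mathcal U$ depends linearly on $\delta\in L$. Since $D^*_\delta\beta\in\mathcal Z$, it lies in a fixed space of dimension $w$. So $w$ conditions make it vanish. For $\beta\in\Theta$ it already vanishes, by (I2).

Now let $\alpha\in\mathcal U$ and $\alpha'=\alpha(I-D_\delta)^{-1}$. Then $\alpha'\in\mathcal U$ and $\alpha'=\alpha+\alpha'D_\delta$. By (1), $\langle\alpha,\beta\rangle_\delta=\langle\alpha',\beta\rangle=\langle\alpha,\beta\rangle$. The last assertion follows from (I3). ∎

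The next two lemmas let us divide the weight of an instance among its children.

**Lemma 3** *Let $X$ be a minimum $P$–$Q$ cut with $d(X)\le k$ and $A\subseteq P$. Let $L'\subseteq L$ be a subspace such that, for all $\delta\in L'$, every row of $\mathcal UD_\delta\cap R(X)$ is orthogonal to $C^\circ(Q)$. Put*
$$\mathcal K=\{\alpha\in\mathcal U\cap R(X):\alpha\perp C^\circ(Q)\}.$$
*Then the $L'$-closure of $\mathcal K$ is orthogonal to $\mathcal Z\cap C(V\setminus X)$.*

*Proof.* Let $\bar\Sigma$ be the $L$-closure of $\Sigma$. By (I1) and (I2), $\bar\Sigma\subseteq\mathcal U$ and $\bar\Sigma\perp\mathcal Z$.

Let $\alpha\in\mathcal K$. The functional $\langle\alpha,\cdot\rangle$ on $C(Q)$ vanishes on $C^\circ(Q)$, which is the common kernel of the functionals $\langle\sigma,\cdot\rangle$ with $\sigma\in\Sigma$. So there is $\sigma\in\Sigma$ with $\alpha-\sigma\perp C(Q)$. As $A\subseteq X$, the row $\alpha-\sigma$ lies in $\mathcal U\cap R(X)$.

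By Lemma 1(c), $\alpha-\sigma\perp C(V\setminus X)$ and $(\alpha-\sigma)D_\delta\in R(X)$. The first fact shows that $\mathcal K+\bar\Sigma$ is orthogonal to $\mathcal Z\cap C(V\setminus X)$. The second, with the hypothesis on $L'$, gives $(\alpha-\sigma)D_\delta\in\mathcal K$ for $\delta\in L'$. Hence $\mathcal K+\bar\Sigma$ is invariant under these $D_\delta$, and it contains the closure of $\mathcal K$. ∎

**Lemma 4** *Let $\mathcal U_1,\dots,\mathcal U_m\subseteq\mathcal U$ and $\mathcal Z_1,\dots,\mathcal Z_m\subseteq\mathcal Z$ be subspaces with $\mathcal U_i\perp\mathcal Z_j$ for $i<j$. Then $\sum_i\mathrm{rk}(\mathcal U_i,\mathcal Z_i)\le w$.*

*Proof.* For each $i$, choose $\mathrm{rk}(\mathcal U_i,\mathcal Z_i)$ vectors from each of $\mathcal U_i$ and $\mathcal Z_i$, with a non-singular matrix of pairings. The matrix of pairings of all chosen vectors is block triangular, and so is non-singular. ∎

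An instance with $F=\emptyset$ is a leaf. Otherwise, call a set $X$ *balanced* if $A\subseteq X\subseteq V\setminus B$, $d(X)\le k$, and both $T\cap X$ and $T\setminus X$ have size at least $|T|/q$. We perform a splitting step if a balanced set exists, and a sampling step if not.

**The splitting step.** Let $T_1$ and $T_2$ be the terminals inside and outside a balanced set. Put $Q=B\cup T_2$, and let $X$ be a minimum $(A\cup T_1)$–$Q$ cut. Then $d(X)\le k$.

By Lemma 1(b), $\mathrm{rk}(R(X),C^\circ(Q))\le k$. We can therefore make two choices:

- a subspace $\Theta_1\subseteq C^\circ(Q)$ of dimension at most $k$, such that every row of $R(X)$ orthogonal to $\Theta_1$ is orthogonal to $C^\circ(Q)$;
- a decomposition $R^\circ(A\cup T_1)=\Sigma_1\oplus\mathcal A$, with $\dim\Sigma_1\le k$ and $\mathcal A\perp C^\circ(Q)$.

We freeze $\Theta_1$ and $\Sigma_1$.

Call $e\in F$ *split* if exactly one of $s_e,t_e$ lies in $T_1$. If there is a split edge, let $z$ be the vertex $s_e$ of one such edge, and also freeze $R^\circ(A+z)$ and $C^\circ(B+z)$.

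Let $L'$ be the resulting subspace. We create two children, with terminal sets $T_1$ and $T_2$. Both use $L'$ and the old $A,B,\Sigma,\Theta$. Each edge of $F$ that is not split goes to the child that contains its pair.

**Lemma 5** *A splitting step imposes at most $4kw$ conditions, and $L'$ settles every split edge. The children satisfy the invariants, and their weights sum to at most $w+k$.*

*Proof.* By (I1), $\Sigma$ has codimension at most $k$ in $R^\circ(A+z)$, and $\Theta$ has codimension at most $k$ in $C^\circ(B+z)$. So Lemma 2 gives the bound $4kw$. The invariants are inherited, because $T$, $L$ and $F$ only shrink.

We claim that all vertices of the pairs of split edges are $k$-equivalent. Let $\{u,v\}$ and $\{u',v'\}$ be two such pairs, with $u,u'\in X$. Then $d(X)=k$. In any system of $k$ edge-disjoint paths from $u$ to $v$, or from $u'$ to $v'$, each path leaves $X$ exactly once, and all $k$ leaving edges are used. Joining the initial parts of one system to the final parts of the other gives $\lambda(u,v')\ge k$ and $\lambda(u',v)\ge k$. Together with $\lambda(v',u')\ge k$ and $\lambda(v,u)\ge k$, this proves the claim.

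Let $e$ be a split edge. If $z\in S_e$, the sets $A+z$ and $B+t_e$ satisfy Definition 2.2, by the claim, (I4) and Lemma 2. If $z\notin S_e$, the sets $A+s_e$ and $B+z$ do.

Let $\mathcal U_i,\mathcal Z_i$ be the spaces of child $i$, and let $\bar{\mathcal A}$ be the $L'$-closure of $\mathcal A$. Since $\Theta_1$ is frozen, Lemma 3 applies to $X$. It gives $\bar{\mathcal A}\perp C^\circ(Q)$, and hence $\bar{\mathcal A}\perp\mathcal Z_2$. By Lemma 4,
$$\mathrm{rk}(\bar{\mathcal A},\mathcal Z_1)+\mathrm{rk}(\mathcal U_2,\mathcal Z_2)\le w.$$
Since $\Sigma_1$ is frozen, $\mathcal U_1$ is the sum of $\bar{\mathcal A}$, $\Sigma_1$, and a space orthogonal to $\mathcal Z$. So $\mathrm{rk}(\mathcal U_1,\mathcal Z_1)\le\mathrm{rk}(\bar{\mathcal A},\mathcal Z_1)+k$. ∎

**The sampling step.** Draw $8k$ terminals from $T$, independently and uniformly, and let $J$ be the set drawn. A fair coin decides whether they become sinks or sources. We describe the first case. The second is its mirror image, in which $s_e$ and $t_e$ change places and $S_e$ is replaced by its complement.

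Put $B'=B\cup J$ and $\Theta'=C^\circ(B')$. Freeze $\Theta'$, and let $L'$ be the resulting subspace. For $v\in T\setminus J$, let $X_v$ be the smallest minimum $(A+v)$–$B'$ cut. List as $X_1,\dots,X_m$ those sets $X_v$ for which $d(X_v)<k$ and $|X_v\cap T|<|T|/q$. Let
$$T_i=(T\cap X_i)\setminus(X_1\cup\dots\cup X_{i-1}).$$
For each non-empty $T_i$ we create a child with terminals $T_i$ and with data $A,B',\Sigma,\Theta',L'$.

An edge $e\in F$ with $J\cap S_e=\emptyset$ is *finished* if $\lambda(A+s_e,B')\ge k$. If $J\cap S_e=\emptyset$, $e$ is not finished, and $s_e\in T_i$, then $e$ goes to child $i$. All other edges of $F$ are *dropped*.

**Lemma 6** *A sampling step imposes at most $8k^2w$ conditions, and $L'$ settles every finished edge. The children satisfy the invariants, and their weights sum to at most $w$.*

*Proof.* The space $\Theta$ has codimension at most $8k^2$ in $\Theta'$. So the first sentence follows from Lemma 2, using the sets $A+s_e$ and $B'$ for a finished edge.

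We check the invariants for a child. Throughout, $R^\circ$, $C^\circ$, $\mathcal U$ and $\mathcal Z$ refer to the parent. Note that $C^\circ$ is the same for the child.

(I1) We have $\Theta'=C^\circ(B')$ by definition. Since $\Theta\subseteq\Theta'$ and $\Sigma\perp\Theta'$, the rows of $R(A)$ orthogonal to $\Theta'$ are exactly those of $\Sigma$.

(I2) The rows of $\mathcal U$ orthogonal to $\Theta'$ form a space that is invariant for $L'$, because $\Theta'$ is frozen. This space contains the child's row space. The child's column space lies in $\mathcal Z$.

(I3) Let $P,Q$ be as in (I3) for the child. Then $\Theta'\subseteq C^\circ(Q)$. By Lemma 2, the two forms agree on $R^\circ(P)\times\Theta'$. Let $\mathcal A$ be their common kernel in $R^\circ(P)$; it consists of the rows of $R(P)$ orthogonal to $\Theta'$. For either form, the rank on $R^\circ(P)\times C^\circ(Q)$ is the rank on $R^\circ(P)\times\Theta'$ plus the rank on $\mathcal A\times C^\circ(Q)$. Thus $\mathrm{def}_\delta(R^\circ(P),C^\circ(Q))=\mathrm{def}_\delta(\mathcal A,C^\circ(Q))$, and (I3) for the parent gives (I3) for the child.

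(I4) A set with fewer than $k$ leaving edges cannot separate two $k$-equivalent vertices. So $s_e\in T_i$ implies $t_e\in T_i$. Also $S_e\cap B'=\emptyset$ for every edge that is passed on.

Finally, let $\mathcal U_i,\mathcal Z_i$ be the spaces of child $i$. Apply Lemma 3 with $X=X_i$ and $Q=B'$. The rows that generate $\mathcal U_i$ lie in $\mathcal K$. For $j>i$, the columns that generate $\mathcal Z_j$ lie in $\mathcal Z\cap C(V\setminus X_i)$. Hence $\mathcal U_i\perp\mathcal Z_j$, and Lemma 4 bounds the sum of the weights. ∎

**Lemma 7** *In a sampling step, each $e\in F$ is dropped with probability at most $3/4$.*

*Proof.* The set $S_e$ is not balanced. By symmetry, assume that $|S_e\cap T|<|T|/q$. With probability $1/2$ the sampled terminals become sinks, and we condition on this. The sample meets $S_e$ with probability at most $8k/q\le1/8$.

Let $y_1,\dots,y_{8k}$ be the draws. As long as $s_e$ has not been drawn, let $Y_i$ be the smallest minimum cut between $A+s_e$ and $B\cup\{y_1,\dots,y_i\}$. Submodularity, applied to $Y_i$ and $Y_{i-1}$, gives $Y_i\subseteq Y_{i-1}$. We have $d(Y_i)\ge d(Y_{i-1})$. The inequality is strict if $y_i\in Y_{i-1}$, since otherwise $Y_i$ would be a minimum cut for step $i-1$ that does not contain $Y_{i-1}$.

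Call draw $i$ a *success* if $s_e$ was drawn earlier, or $|Y_{i-1}\cap T|<|T|/2$, or $y_i\in Y_{i-1}$. Whatever the earlier draws are, a success has probability at least $1/2$. So the number of successes stochastically dominates a binomial variable with mean $4k$ and variance $2k$. By Chebyshev's inequality, it is less than $k$ with probability at most $2/9$.

Suppose that $J\cap S_e=\emptyset$ and $e$ is dropped. Then $Y_{8k}=X_{s_e}$ has fewer than $k$ leaving edges and is not on the list. So it contains at least $|T|/q$ terminals. As it is not balanced, it contains more than half of $T$, and so does every $Y_i$. Every success is then of the third kind and raises the cut value. Hence there are fewer than $k$ successes.

The conditional probability that $e$ is dropped is therefore at most $1/8+2/9<1/2$. ∎

*Proof of Theorem 4.* Run the recursion from the root. It terminates because terminal sets strictly shrink. Let $L$ be the intersection of $L_0$ with all the subspaces produced. An edge settled by a subspace is also settled by any smaller subspace.

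Consider a path from the root to a leaf. A splitting step multiplies $|T|$ by at most $1-1/q$, so the path has at most $q\ln n$ splitting steps. At a sampling step we have $|T|>q$, since otherwise every $S_e$ with $e\in F$ would be balanced. Such a step divides $|T|$ by more than $q$. So the path has at most $h=\log n/\log q\le\sqrt{\log n}$ sampling steps.

An edge that is never dropped is eventually split or finished, and is then settled. By Lemma 7, this happens with probability at least $4^{-h}$.

The children of an instance have disjoint non-empty terminal sets, so there are fewer than $n$ splitting steps in all. By Lemmas 5 and 6, any collection of instances, none an ancestor of another, has total weight at most $kn+kn=2kn$. The splitting steps can be divided into at most $q\ln n$ such collections, according to their number of splitting ancestors. Likewise, the sampling steps can be divided into at most $h$ such collections. The codimension of $L$ is thus at most
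$$kn+q\ln n\cdot4k\cdot2kn+h\cdot8k^2\cdot2kn=O(k^2qn\log n).\qquad∎$$

Theorems 3 and 4, with linearity of expectation, give the following.

**Corollary 1** *An $n$-vertex directed graph has $O(k^3\,8^{\sqrt{\log n}}\,n\log n)$ edges that are $k$-critical.*

*Proof of Theorem 1.* Let $H$ be a minimal preserver and let $e\in E(H)$. There are $j\le k$ and vertices $s,t$ that are $j$-equivalent in $H$, with $\lambda_{H-e}(s,t)<j$. A minimum $s$–$t$ cut of $H-e$ then has exactly $j$ leaving edges in $H$, one of which is $e$. So $e$ is $j$-critical in $H$. Sum the bound of Corollary 1 over $j\le k$. ∎

**Remark 1:** The proof works for any $q\ge64k$, and bounds the number of $k$-critical edges by $O(k^2q\,4^{\log n/\log q}\,n\log n)$. In particular, if $k\ge n^\epsilon$ for a fixed $\epsilon>0$, then minimal preservers have $O(k^4n\log n)$ edges.

**Remark 2:** The sampling and the linear algebra are used only in the analysis. The bound holds for every minimal preserver, and hence for every minimum-cost preserver under positive edge costs.

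## 3 The Preserver for Vertex-Connectivity

Let $\kappa(s,t)$ be the maximum number of internally vertex-disjoint paths from $s$ to $t$, where an edge from $s$ to $t$ counts as one path. A preserver must now retain $\min\{k,\kappa(s,t),\kappa(t,s)\}$ for all pairs. The greedy algorithm again finds a minimal preserver $H$ in polynomial time.

Being joined by $k$ vertex-disjoint paths in both directions is not a transitive relation, so Section 2 does not apply directly. We use the reduction of Chuzhoy and Khanna [5] to element-connectivity.

Choose $T\subseteq V$ by including each vertex independently with probability $1/(k+1)$. Form $H_T$ from $H$ by replacing every $v\notin T$ with an edge $(v^-,v^+)$. Edges that entered $v$ now enter $v^-$, and edges that left $v$ now leave $v^+$. The graph $H_T$ has at most $2n$ vertices.

**Theorem 5** *For each edge $e$ of $H$, with probability $\Omega(1/k^2)$, the edge $e$ is $j$-critical in $H_T$ for some $j\le k$.*

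*Proof.* Since $H$ is minimal, there are $j\le k$ and vertices $s,t$ with $\kappa_H(s,t),\kappa_H(t,s)\ge j$ and $\kappa_{H-e}(s,t)<j$. By Menger's theorem, there is a set $X$ of at most $j-1$ elements that meets every $s$–$t$ path of $H-e$, where each element is an edge or a vertex other than $s$ and $t$.

The set $T$ contains $s$ and $t$ and no vertex of $X$ with probability at least
$$\frac1{(k+1)^2}\Big(1-\frac1{k+1}\Big)^{k}=\Omega(1/k^2).$$
Suppose that this happens. Internally vertex-disjoint paths of $H$ give edge-disjoint paths of $H_T$, so $s$ and $t$ are $j$-equivalent in $H_T$. Each element of $X$ corresponds to one edge of $H_T$, so $\lambda_{H_T-e}(s,t)\le j-1$. As in the proof of Theorem 1, $e$ is $j$-critical in $H_T$. ∎

For every $T$, Corollary 1 shows that at most $k^4n\cdot2^{O(\sqrt{\log n})}$ edges of $H_T$ are $j$-critical for some $j\le k$. Taking expectations gives the following, which completes the proof of Theorem 2.

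**Corollary 2** *Every minimal preserver for the vertex version has at most $k^6n\cdot2^{O(\sqrt{\log n})}$ edges.*
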